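\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bF}{\mathbf F}
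\newcommand{\bG}{\mathbf G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\gr}{gr}

\title[ACM and Ulrich sheaves on degeneracy loci of arbitrary rank]{Tautological aCM and Ulrich sheaves on degeneracy loci of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Where a matrix of forms has rank exactly $r$, its kernel, image and cokernel are vector bundles. For every $r$ we determine which products of Schur functors of these three bundles extend to arithmetically Cohen--Macaulay sheaves, and which to Ulrich sheaves, on the degeneracy locus. This extends a theorem of Benedetti and Tanturri from maximal minors to minors of any size, and provides its converse. As an application we prove a conjecture of Kleppe and Mir\'o-Roig at the level of graded modules, indecomposability included, under a weaker hypothesis than the conjectured one.
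\end{abstract}

\maketitle

\section{Introduction}

A sheaf on a projective scheme is arithmetically Cohen--Macaulay (aCM) when its module of twisted sections is maximal Cohen--Macaulay (MCM). It is Ulrich when this module is moreover generated in degree zero and has a linear resolution. Ulrich sheaves give determinantal formulas for Chow forms, and it was asked in \cite{ESW} whether every projective variety carries one. Counterexamples have recently appeared \cite{An}. On varieties with a natural supply of vector bundles one can ask a finer question, namely which of these bundles are aCM or Ulrich. For instance, the irreducible homogeneous Ulrich bundles on Grassmannians are classified in \cite{CMR}. Here we answer this question for degeneracy loci.

We work over $\CC$. Fix integers $r,a,b\geq 1$ and put
\[
n=r+a,\qquad m=r+b,\qquad c=ab .
\]
Let $s:E\to F$ be a morphism between vector bundles of ranks $n$ and $m$. Its degeneracy locus $D=D_r(s)$ is defined by the minors of size $r+1$, and has expected codimension $c$. We call $D$ a \emph{determinantal locus} if the ambient space is $\PP^l$, the bundles $E$ and $F$ are sums of line bundles, no entry of $s$ is a non-zero constant, and $\dim D=l-c\geq1$. We then write $\delta(s)$ for the codimension of $D_{r-1}(s)$ in $D$, with $\delta(s)=\dim D+1$ if $D_{r-1}(s)$ is empty. We call $s$ \emph{linear} if, up to a common twist, $E=\cO(-1)^n$ and $F=\cO^m$.

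For maximal minors, i.e.\ for $a=1$, Kleppe and Mir\'o-Roig \cite{KMR} proved that a twist of the normal sheaf is aCM, and Ulrich if $s$ is linear. They conjectured a similar behaviour for its exterior powers. Benedetti and Tanturri \cite{BT} confirmed this by resolving the sheaves
\[
\cW_j=\Sym^{c-j}\cK(s)\otimes\wedge^j\coker(s),\qquad \cK(s):=\coker(s^\vee),\qquad 0\leq j\leq c .
\]
For minors of arbitrary size of a generic matrix, the MCM and Ulrich modules of rank one were determined by Bruns, R\"omer and Wiebe \cite{BRW}. Equivariant modules of higher rank are studied in \cite[\S6.5]{We}, and MCM modules built from the image bundle appear in the non-commutative desingularisations of \cite{BLV}.

\medskip

On $D^\circ=D_r(s)\smallsetminus D_{r-1}(s)$ the kernel, image and cokernel of $s$ are vector bundles of ranks $a$, $r$ and $b$. To non-increasing sequences $\alpha\in\ZZ^a$, $\gamma\in\ZZ^r$, $\beta\in\ZZ^b$ we attach the \emph{tautological bundle}
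\[
\cT(\alpha,\gamma,\beta)=S^\alpha(\ker s)\otimes S^\gamma(\im s)\otimes S^\beta(\coker s)^\vee
\]
on $D^\circ$, and the two sets of integers
\[
A=\{\alpha_i-i\mid 1\leq i\leq a\},\qquad B=\{\beta_j-j\mid 1\leq j\leq b\}.
\]
We say that the triple $(\alpha,\gamma,\beta)$ is
\begin{itemize}
\item \emph{admissible} if $A\cup(B+k)$ is an interval of $\ZZ$ for every integer $k\in[\gamma_r,\gamma_1]$;
\item \emph{tight} if it is admissible and $A\cap(B+\gamma_i)=\varnothing$ for $i=1,\dots,r$.
\end{itemize}
Tensoring by $(\det E)^i\otimes(\det F)^{-j}$ adds $i$, $i-j$ and $j$ to all the entries of $\alpha$, $\gamma$ and $\beta$ respectively. We call triples related in this way \emph{equivalent}; both conditions are invariant under equivalence. For a partition $\lambda\subset(b^a)$, let $\lambda^t$ be its transpose and $\bar\lambda=(b-\lambda_a,\dots,b-\lambda_1)$ its complement.

\begin{thmA}
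Let $D=D_r(s)\subset\PP^l$ be a determinantal locus and $\cT=\cT(\alpha,\gamma,\beta)$.
\begin{itemize}
\item[$i)$] If the triple is admissible, then $\cT$ extends to an aCM sheaf on $D$. If it is tight and $s$ is linear, a twist of this sheaf is Ulrich.
\item[$ii)$] Conversely, assume $\delta(s)\geq3$. If $\cT$ extends to an aCM sheaf on $D$, then the triple is admissible. If some $\cT(t)$ extends to an Ulrich sheaf, then the triple is tight and $s$ is linear.
\item[$iii)$] Up to equivalence there are exactly $\binom{a+b}{a}+r-1$ tight triples. Their bundles are
\[
S^{\bar\lambda}(\ker s)^\vee\otimes S^{\lambda^t}(\coker s)\quad(\lambda\subset(b^a)),\qquad
S^{(b^p,(-a)^{r-p})}(\im s)\quad(0<p<r).
\]
\end{itemize}
\end{thmA}

The matrix is not assumed to be general. The bound in $ii)$ is optimal: a smooth determinantal curve with $D_{r-1}(s)=\varnothing$ has $\delta(s)=2$, and every vector bundle on it is aCM. For the first family in $iii)$, both the extension and its resolution can be written down.

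\begin{thmB}
Let $X$ be a Cohen--Macaulay scheme of finite type over $\CC$, and assume that $D_r(s)\subset X$ has pure codimension $c$. For every $\lambda\subset(b^a)$ the sheaf
\[
\cW_\lambda:=S^{\bar\lambda}\cK(s)\otimes S^{\lambda^t}\coker(s)
\]
is an MCM sheaf on $D_r(s)$. It has a locally free resolution $0\to\cE_c\to\dots\to\cE_0$ on $X$, where $\cE_0=S^{\bar\lambda}E^\vee\otimes S^{\lambda^t}F$ and
\[
\cE_u=\ker\big(\wedge^u(E\otimes F^\vee)\otimes\cE_0\longrightarrow\wedge^{u-1}(E\otimes F^\vee)\otimes\cE'\big).
\]
Here the map is induced by the projection of $E\otimes F^\vee\otimes\cE_0$ onto its Cartan component $\cE'$. The differentials are contraction with $s$, and $\rank\cE_u=\binom cu\rank\cE_0$. For $s:\cO(-1)^n\to\cO^m$ on $\PP^l$ with $l>c$, the sheaf $\cW_\lambda(|\lambda|-c)$ is Ulrich.
\end{thmB}

For $a=1$ and $\lambda=(j)$ these are the sheaves of \cite{BT}. In general, $\bigoplus_{|\lambda|=j}\cW_\lambda$ has rank $\binom cj$ and is a twist of $\wedge^j(\ker s\otimes\coker s)$ on $D^\circ$. Thus the role of the normal bundle $(\ker s)^\vee\otimes\coker s$ is taken over by $\ker s\otimes\coker s$. For the normal bundle itself the statement of \cite{BT} becomes false (Remark~\ref{rem:normal}). We also show that the $\cW_\lambda$ are $\mu$-stable for a general linear matrix with $l\geq(a+1)(b+1)$ (Proposition~\ref{prop:stable}).

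Let us return to maximal minors. Let $R=\CC[x_0,\dots,x_l]$, let $I$ be the ideal of maximal minors, and let $K$ and $C$ be the graded cokernels of $s^\vee$ and $s$. Set $\Sym^0K=R/I$ and $\Sym^{-1}K=\Hom(K,R/I)$. In the linear case, it is conjectured in \cite[\S3]{KMR} that $\Hom(\wedge^j(I/I^2),\Sym^{c-2j}K)$ is an indecomposable Ulrich module of rank $\binom cj$ for $0\le j\leq(c+1)/2$, provided $\delta(s)\geq2j+2$. These modules are compared there with the Ext modules below. The results of \cite{BT} concern the associated sheaves, reach the graded modules only for some values of $j$, and do not address indecomposability.

\begin{thmC}
Let $D$ be a determinantal locus with $a=1$, let $0\leq j\leq c$, and put $W_j=\Sym^{c-j}K\otimes\wedge^jC$.
\begin{itemize}
\item[$i)$] $\Ext^j_R(\Sym^jK,\Sym^{c-j}K)\cong W_j$. This is an MCM $R/I$-module, locally free of rank $\binom cj$ over $D^\circ$, and Ulrich up to a shift if $s$ is linear.
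\item[$ii)$] If $\delta(s)\geq2$ and $j\leq(c+1)/2$, then $\Hom(\wedge^j(I/I^2),\Sym^{c-2j}K)\cong W_j$.
\item[$iii)$] If $\delta(s)\geq\min(j,c-j)+2$, then $W_j$ is indecomposable.
\end{itemize}
\end{thmC}

Parts $i)$ and $ii)$ could also be deduced from the universal resolution of \cite{BT}, whereas $iii)$ needs a new argument.

As in \cite{BT}, we first treat the generic matrix and then specialise. We compute local cohomology on the desingularisation by a product of two Grassmannians, which Raicu and Weyman \cite{RW} used for related modules with $\gamma=0$. The main new point is the treatment of non-constant $\gamma$. An argument with infinitesimal characters allows us to fill the gaps of $A$ and $B$, and so to reduce to the case $\alpha=\beta=0$ for a \emph{larger} matrix.

\medskip

Section~\ref{sec:prelim} collects the tools and proves Theorem A$\,iii)$. Section~\ref{sec:generic} contains the classification for the generic matrix. In Section~\ref{sec:loci} we pass to degeneracy loci, complete the proofs of Theorems A and B, and give the applications.

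\section{Preliminaries}\label{sec:prelim}

\subsection{ACM sheaves, Ulrich sheaves and specialisation}

Let $D\subset\PP^l$ be a determinantal locus. Its coordinate ring $R/I$ is Cohen--Macaulay, and $\cF\mapsto H^0_*(\cF)$ identifies aCM sheaves on $D$ with graded MCM $R/I$-modules. A minimal graded resolution is \emph{linear} if, for some $d$, its $u$-th term is generated in degree $d+u$ for all $u$. An aCM sheaf $\cF$ has an Ulrich twist exactly when the $R$-resolution of $H^0_*(\cF)$ is linear, and this twist is $\cF(d)$ \cite[Proposition 2.1]{ESW}. The $u$-th Betti number is then $\binom cu$ times the number of generators.

We will use two classical results.

\begin{theorem}[Generic perfection, {\cite[Theorem 3.5]{BV}}]\label{thm:perf}
Let $P\to R$ be a map of Noetherian rings, and let $M$ be a finite $P$-module of grade $c$ with a free resolution $\bF$ of length $c$. If $M\otimes_PR$ is non-zero of grade at least $c$, then it has grade $c$ and is resolved by $\bF\otimes_PR$.
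\end{theorem}

\begin{theorem}[Finiteness, {\cite[VIII, Corollaire 2.3]{SGA2}}]\label{thm:fin}
Let $O$ be a Cohen--Macaulay quotient of a regular local ring, and let $U\subset\Spec O$ be open with complement of codimension at least $3$. For a vector bundle $\cT$ on $U$, the $O$-modules $H^0(U,\cT)$ and $H^1(U,\cT)$ are finitely generated.
\end{theorem}

\subsection{Tools from representation theory}

For a non-increasing $\mu\in\ZZ^r$, let $S^\mu$ be the irreducible representation of $\GL_r$ with highest weight $\mu$. Its dual has highest weight $\mu^\vee=(-\mu_r,\dots,-\mu_1)$. The coordinates of the weights of $S^\mu$ take exactly the integer values in $[\mu_r,\mu_1]$. If $S^\mu\subset S^\nu\otimes S^\gamma$, then $\mu-\nu$ is a weight of $S^\gamma$ and $\mu-\gamma$ is a weight of $S^\nu$. In particular
\begin{equation}\label{eq:tensor}
\gamma_r\leq\mu_i-\nu_i\leq\gamma_1\quad\text{and}\quad\mu_i\geq\gamma_i+\nu_r\qquad\text{for all }i.
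\end{equation}
We encode $\mu$ by the set $T(\mu)=\{\mu_i+r-i\mid 1\le i\le r\}$. For finite sets $T,A\subset\ZZ$, let $\ell(T,A)$ be the number of pairs $(t,x)\in T\times A$ with $t<x$. We write $T<A$ if all pairs have this property.

\begin{remark}[Bott's theorem, {\cite[Corollary 4.1.9]{We}}]
Let $\dim V=r+a$, and let $0\to\cR\to V\otimes\cO\to\cQ\to0$ be the tautological sequence on the Grassmannian of rank $r$ quotients. Put $T=T(\mu)$ and $A=\{\alpha_i-i\}$. If $T\cap A\neq\varnothing$, then $S^\mu\cQ\otimes S^\alpha\cR$ has no cohomology. Otherwise its cohomology lies in degree $\ell(T,A)$ and is an irreducible representation $V\langle T\cup A\rangle$. Its highest weight is obtained by listing $T\cup A$ in decreasing order and subtracting $(r-1,r-2,\dots,-a)$. In particular there are non-zero sections if and only if $\mu_r\geq\alpha_1$, and then $H^0=S^{(\mu,\alpha)}V$.
\end{remark}

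\begin{remark}[Traceless tensors, {\cite[Theorem 1.1]{Ko}}]\label{rem:traceless}
Let $V^{[d,k]}$ be the quotient of $V^{\otimes d}\otimes(V^\vee)^{\otimes k}$ by the images of the $dk$ maps inserting $\mathrm{id}_V\in V\otimes V^\vee$. Under $\GL(V)\times\fS_d\times\fS_k$,
\[
V^{[d,k]}\cong\bigoplus S^{(\mu,0,\dots,0,\sigma^\vee)}V\otimes[\mu]\otimes[\sigma].
\]
The sum is over the partitions $\mu$ of $d$ and $\sigma$ of $k$ having together at most $\dim V$ non-zero parts, and $[\mu]$, $[\sigma]$ are the Specht modules.
\end{remark}

\subsection{Tight triples}

Every triple is equivalent to a unique \emph{normalised} one, that is, one with $\alpha_1=\beta_1=0$. If $\alpha=\beta=0$, then $A=[-a,-1]$ and $B+k=[k-b,k-1]$. Their union is an interval if and only if $-a\leq k\leq b$, and it is moreover a disjoint union if and only if $k\in\{-a,b\}$.

\begin{proof}[Proof of Theorem A$\,iii)$]
A tight triple with constant $\gamma$ is equivalent to a unique one with $\gamma=0$ and $A\sqcup B=[-a-b,-1]$. By \cite[I.(1.7)]{Mac}, the decompositions of this interval are
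\[
A=\{\lambda_i-b-i\},\qquad B=\{j-1-b-\lambda^t_j\},\qquad\lambda\subset(b^a).
\]
They correspond to $\alpha=\bar\lambda^\vee$ and $\beta=(\lambda^t)^\vee$, which gives the first family.

Now consider a tight triple with $\gamma_1>\gamma_r$, and put $B'=B+\gamma_r$. Then $A\cap B'=\varnothing$, and both $A\cup B'$ and $A\cup(B'+1)$ are intervals. Let $x\in B'$ with $x-1\notin B'$. The interval $A\cup(B'+1)$ contains $x+1$ but not $x$, so $x+1$ is its minimum. Hence $x$ is unique and $x<\min A$. It follows that $B'$ is an initial segment of $A\cup B'$, so $A$ and $B$ are intervals. After normalising, $\alpha=\beta=0$. By the observation above, tightness then means that each $\gamma_i$ is $b$ or $-a$. This gives the second family.
\end{proof}

\section{Tautological modules on determinantal varieties}\label{sec:generic}

This section proves the universal affine versions of Theorems A and B. Let $V_1$, $V_2$ be vector spaces of dimensions $n$, $m$. Put $G=\GL(V_1)\times\GL(V_2)$ and $P=\Sym(V_1\otimes V_2)$, with irrelevant ideal $\fm$. We grade $G$-modules by the action of the scalars of $\GL(V_1)$.

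The degeneracy loci of the tautological morphism on $\Spec P=\Hom(V_1,V_2^\vee)$ are the determinantal varieties $Y_r$. Recall that $Y_r$ is normal and Cohen--Macaulay of dimension $r^2+ra+rb$, and that $Y_{r-1}$ has codimension $a+b+1$ in it. The open subset $Y^\circ=Y_r\smallsetminus Y_{r-1}$ is smooth with normal bundle $\ker^\vee\otimes\coker$. Thus
\[
M(\alpha,\gamma,\beta):=H^0(Y^\circ,\cT(\alpha,\gamma,\beta))
\]
is a finitely generated, reflexive, equivariant module on $Y_r$. It coincides with any MCM module extending $\cT(\alpha,\gamma,\beta)$.

\begin{theorem}\label{thm:generic}
The module $M(\alpha,\gamma,\beta)$ is MCM on $Y_r$ if and only if the triple is admissible. In that case its minimal $P$-resolution is linear if and only if the triple is tight.
\end{theorem}

\subsection{A Kempf collapsing and local cohomology}

Let $\GG_i$ be the Grassmannian of rank $r$ quotients of $V_i$, with tautological bundles $\cR_i$ and $\cQ_i$. Put $\GG=\GG_1\times\GG_2$ and
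\[
Z=\Spec_\GG\Sym(\cQ_1\otimes\cQ_2),\qquad\pi:Z\to\GG,\qquad q:Z\to Y_r .
\]
The map $q$ is proper, and $q^{-1}(0)$ is the zero section. Let $\Delta\subset Z$ be the divisor where $\cQ_1\to\cQ_2^\vee$ is not invertible. Then $q$ identifies $Z\smallsetminus\Delta$ with $Y^\circ$, and on this set $\ker=\cR_1$, $\im=\cQ_1\cong\cQ_2^\vee$ and $\coker^\vee=\cR_2$.

A fibre of $\pi$ has coordinate ring $P'=\Sym(Q_1\otimes Q_2)$, where $\dim Q_i=r$. Let $\fm'$ be its irrelevant ideal and $G'=\GL(Q_1)\times\GL(Q_2)$. We denote the $G'$-module $S^\mu Q_1\otimes S^\nu Q_2$ by $[T(\mu),T(\nu)]$. Given $\alpha$ and $\beta$, we say that $[T_1,T_2]$ \emph{survives} if $T_1\cap A=T_2\cap B=\varnothing$. Its \emph{length} is $\ell(T_1,A)+\ell(T_2,B)$, and its \emph{contribution} is the $G$-module $V_1\langle T_1\cup A\rangle\otimes V_2\langle T_2\cup B\rangle$, which has degree $|\alpha|+|\mu|$.

An equivariant $P'$-module $N$ defines a sheaf on $Z$, by substituting $\cQ_i$ for $Q_i$. Let $N_{\alpha,\beta}$ be the tensor product of this sheaf with $\pi^*(S^\alpha\cR_1\otimes S^\beta\cR_2)$.

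\begin{lemma}\label{lem:bott}
As $G$-modules, and counting multiplicities:
\begin{itemize}
\item[$i)$] $H^i(Z,N_{\alpha,\beta})$ is the sum of the contributions of the surviving summands of $N$ of length $i$;
\item[$ii)$] $H^i_\fm(R\Gamma(Z,N_{\alpha,\beta}))$ is the sum, over all $e$, of the contributions of the surviving summands of $H^e_{\fm'}(N)$ of length $i-e$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\pi$ is affine, $i)$ is Bott's theorem. The groups in $ii)$ are the cohomology groups of $N_{\alpha,\beta}$ with supports in the zero section. They are the abutment of an equivariant spectral sequence with
\[
E_2^{k,e}=H^k\big(Z,H^e_{\fm'}(N)_{\alpha,\beta}\big),
\]
and these terms are given by $i)$. As $A$ and $B$ are fixed, a contribution determines the pair $[T_1,T_2]$, hence its length. So each irreducible $G$-module occurs for at most one value of $k$. The differentials change $k$, and therefore vanish.
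\end{proof}

By the Cauchy formula, $P'[\det^{-1}]=\bigoplus_T[T,T]$, where $T$ runs over all subsets of $\ZZ$ with $r$ elements. The subring $P'$ corresponds to $T\subset\ZZ_{\geq0}$. Applying Lemma~\ref{lem:bott}$\,i)$ to $L^\gamma:=P'[\det^{-1}]\otimes S^\gamma Q_1$ gives
\begin{equation}\label{eq:char}
M(\alpha,\gamma,\beta)=\bigoplus_{\mu_r\geq\alpha_1,\ \nu_r\geq\beta_1}\Hom_{\GL_r}(S^\mu,S^\nu\otimes S^\gamma)\otimes S^{(\mu,\alpha)}V_1\otimes S^{(\nu,\beta)}V_2 .
\end{equation}

Let $N^\gamma\subset L^\gamma$ be the sum of all the summands $[T_1,T_2]$ with $T_1,T_2\subset\ZZ_{\geq0}$. It is a $P'$-submodule, because a tensor product of polynomial representations is polynomial. For $k\gg0$ we have
\[
{\det}^kP'\otimes S^\gamma Q_1\subset N^\gamma\subset P'\otimes S^\gamma Q_1,
\]
so $N^\gamma$ is finitely generated and $N^\gamma[\det^{-1}]=L^\gamma$. It is important that $N^\gamma$ does not depend on $a$ and $b$.

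\begin{proposition}\label{prop:crit}
For a normalised triple, $M(\alpha,\gamma,\beta)$ is MCM if and only if every surviving summand $[T_1,T_2]$ of every $H^e_{\fm'}(N^\gamma)$ satisfies
\[
e=r^2,\qquad T_1<A,\qquad T_2<B .
\]
\end{proposition}

\begin{proof}
We have $\max A=\max B=-1$. So the summands of $N^\gamma$ are exactly the summands of $L^\gamma$ which survive and have length zero. By Lemma~\ref{lem:bott}$\,i)$, we get $R\Gamma(Z,N^\gamma_{\alpha,\beta})=M(\alpha,\gamma,\beta)$. This module is MCM if and only if its local cohomology is concentrated in degree $r^2+ra+rb$. Since $e\leq r^2$, $\ell(T_1,A)\leq ra$ and $\ell(T_2,B)\leq rb$, the claim follows from Lemma~\ref{lem:bott}$\,ii)$.
\end{proof}

\subsection{The Cohen--Macaulay property}

We will not need to compute $H^e_{\fm'}(N^\gamma)$. The next two lemmas give enough information about it.

\begin{lemma}\label{lem:match}
If $[T_1,T_2]$ occurs in $H^e_{\fm'}(N^\gamma)$, then there is a bijection $\phi:T_1\to T_2$ such that $\gamma_r\leq t-\phi(t)\leq\gamma_1$ for all $t\in T_1$.
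\end{lemma}

\begin{proof}
Let $\mathfrak g'$ be the Lie algebra of $G'$. The Harish-Chandra isomorphism identifies the centre of $U(\mathfrak g')$ with the $\fS_r\times\fS_r$-invariant polynomials on $\CC^r\times\CC^r$, in such a way that $z$ acts on $[T_1,T_2]$ by the scalar $z(T_1,T_2)$. Let $\Sigma\subset\CC^r\times\CC^r$ be the union of the $\fS_r\times\fS_r$-translates of the affine subspaces
\[
\{(x,y)\mid x-y=w\},\qquad w\in\ZZ^r\cap[\gamma_r,\gamma_1]^r .
\]
This is a finite union, hence Zariski closed. Suppose that no bijection $\phi$ exists, that is, $(T_1,T_2)\notin\Sigma$. Then some invariant polynomial $z$ vanishes on $\Sigma$ but not at $(T_1,T_2)$.

By \eqref{eq:tensor}, $z$ annihilates the free module $P'\otimes S^\gamma Q_1$. It acts on this module as a matrix of differential operators with polynomial coefficients, so this matrix is zero. Hence $z$ annihilates every localisation $P'_f\otimes S^\gamma Q_1$, and also its $\mathfrak g'$-submodule $N^\gamma_f$. The \v Cech complex of $N^\gamma$ is made of such localisations, and it computes $H^e_{\fm'}(N^\gamma)$ with its $\mathfrak g'$-action. So $z$ annihilates $H^e_{\fm'}(N^\gamma)$, and $[T_1,T_2]$ cannot occur in it.
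\end{proof}

The second lemma follows from a standard vanishing and duality argument; compare \cite{BLV} and \cite[\S6.5]{We}.

\begin{lemma}\label{lem:cov}
If $-a\leq\gamma_r$ and $\gamma_1\leq b$, then $M(0,\gamma,0)$ is MCM.
\end{lemma}

\begin{proof}
Consider the desingularisation $q':Z'=\Spec_{\GG_2}\Sym(V_1\otimes\cQ_2)\to Y_r$. Its canonical bundle is the pull-back of $(\det\cQ_2)^{a-b}$. If $\eta_r\geq-b$, then the pull-back of $S^\eta\cQ_2$ to $Z'$ has no higher cohomology. Indeed, by \eqref{eq:tensor} each summand $S^\nu\cQ_2$ of $\Sym(V_1\otimes\cQ_2)\otimes S^\eta\cQ_2$ has $\nu_r\geq-b$, so $T(\nu)$ either meets $[-b,-1]$ or lies above it.

Let $\cV$ be the pull-back of $S^{\gamma^\vee}\cQ_2$, which extends $\cT(0,\gamma,0)$. The vanishing applies to $\cV$ because $-\gamma_1\geq-b$, and to $\cV^\vee\otimes\omega_{Z'}$ because $\gamma_r+a-b\geq-b$. By Grothendieck duality,
\[
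R\mathcal Hom_{Y_r}(q'_*\cV,\omega_{Y_r})\cong Rq'_*(\cV^\vee\otimes\omega_{Z'})
\]
is concentrated in degree zero. Thus $q'_*\cV$ is MCM, and it equals $M(0,\gamma,0)$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:generic}]
We may assume that the triple is normalised.

\emph{Sufficiency.} Let $\hat A=[-\hat a,-1]$ and $\hat B=[-\hat b,-1]$ be the smallest intervals containing $A$ and $B$. Admissibility gives
\begin{equation}\label{eq:hull}
A\cup(B+k)=\hat A\cup(\hat B+k)\qquad\text{for }\gamma_r\leq k\leq\gamma_1 .
\end{equation}
In particular the right-hand sides are intervals, so $-\hat a\leq\gamma_r$ and $\gamma_1\leq\hat b$. Apply Lemma~\ref{lem:cov} and Proposition~\ref{prop:crit} to the triple $(0,\gamma,0)$ and to vector spaces of dimensions $r+\hat a$ and $r+\hat b$. We obtain:
\begin{itemize}
\item[$(*)$] if $[T_1,T_2]$ occurs in $H^e_{\fm'}(N^\gamma)$ and $T_1\cap\hat A=T_2\cap\hat B=\varnothing$, then $e=r^2$, $T_1<\hat A$ and $T_2<\hat B$.
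\end{itemize}
Now let $[T_1,T_2]$ occur in $H^e_{\fm'}(N^\gamma)$, and assume only that $T_1\cap A=T_2\cap B=\varnothing$. Choose $\phi$ as in Lemma~\ref{lem:match}. For $t\in T_1$ put $k=t-\phi(t)$. Then $t\notin A\cup(B+k)$, so \eqref{eq:hull} gives $t\notin\hat A$ and $\phi(t)\notin\hat B$. Thus $(*)$ applies to $[T_1,T_2]$. By Proposition~\ref{prop:crit}, $M(\alpha,\gamma,\beta)$ is MCM.

\emph{Necessity.} First let $r=1$ and $\gamma=(k)$. Then $H^1_{\fm'}(N^\gamma)=L^\gamma/N^\gamma$ is the sum of the modules $[\{t\},\{t-k\}]$ with
\[
t\leq\max(-1,k-1)=\max\big(A\cup(B+k)\big).
\]
By Proposition~\ref{prop:crit}, any such $t$ outside $A\cup(B+k)$ lies below this set. So the set is an interval.

For general $r$, restrict to the open set where a fixed minor of size $r-1$ is invertible. By Gaussian elimination, this set is the product of a smooth variety and a space of $(b+1)\times(a+1)$ matrices. On it, the tautological morphism is isomorphic to $\mathrm{id}_{r-1}\oplus s'$, where $s'$ is the smaller generic matrix. The kernel and cokernel bundles are those of $s'$, and the image bundle is $\cO^{r-1}\oplus\im s'$. So $M(\alpha,\gamma,\beta)$ restricts to a direct sum of pull-backs of the modules $M(\alpha,(k),\beta)$, where $k$ runs over the last coordinates of the weights of $S^\gamma$. Every integer $k\in[\gamma_r,\gamma_1]$ occurs, and the case $r=1$ concludes the proof.
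\end{proof}

\subsection{Linear resolutions}

Let $\indeg M$ be the smallest degree in which $M$ is non-zero.

\begin{lemma}\label{lem:indeg}
For every triple, $\indeg M(\alpha,\gamma,\beta)=|\alpha|+\sum_{i=1}^r\max(\alpha_1,\beta_1+\gamma_i)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tensor}, every non-zero term of \eqref{eq:char} has $\mu_i\geq\max(\alpha_1,\beta_1+\gamma_i)$. Conversely, define $\mu$ by equality. The sequence $\mu-\gamma$ is non-decreasing with entries at least $\beta_1$; let $\nu$ be its reversal. Then $\gamma=\mu+\nu^\vee$, so $S^\gamma\subset S^\mu\otimes(S^\nu)^\vee$. Hence the pair $(\mu,\nu)$ occurs in \eqref{eq:char}.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:generic}]
Let $M=M(\alpha,\gamma,\beta)$ be MCM. Its minimal resolution $\bF$ has length $c$, and the dual complex minimally resolves the MCM module $M^\dagger=\Ext^c_P(M,P)$. Therefore both the smallest and the largest degree of a generator of $\bF_u$ increase strictly with $u$. So $\bF$ is linear if and only if
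\[
\varepsilon:=-\indeg M^\dagger-\indeg M-c
\]
vanishes. On $Y^\circ$, the module $M^\dagger$ is $\cT(\alpha,\gamma,\beta)^\vee$ tensored with the determinant of the normal bundle $\cR_1^\vee\otimes\cR_2^\vee$. Hence $M^\dagger=M(\alpha^\vee-(b^a),\gamma^\vee,\beta^\vee-(a^b))$, and Lemma~\ref{lem:indeg} gives
\[
\indeg M^\dagger=-|\alpha|-c-r(a+b)-\sum_i\min(\alpha_a-a,\beta_b-b+\gamma_i).
\]
The interval $A\cup(B+\gamma_i)$ has $\max(\alpha_1,\beta_1+\gamma_i)-\min(\alpha_a-a,\beta_b-b+\gamma_i)$ elements. We conclude that
\[
\varepsilon=\sum_i\big(a+b-|A\cup(B+\gamma_i)|\big)=\sum_i|A\cap(B+\gamma_i)|.\qedhere
\]
\end{proof}

For $\lambda\subset(b^a)$ put $\alpha=\bar\lambda^\vee$, $\beta=(\lambda^t)^\vee$ and $M_\lambda=M(\alpha,0,\beta)$. Here $\max(\alpha_1,\beta_1)=0$, so \eqref{eq:char} reads
\begin{equation}\label{eq:Mlambda}
M_\lambda=\bigoplus_{d\geq0}M_{(d)},\qquad M_{(d)}=\bigoplus_{|\mu|=d,\ \mu_r\geq0}S^{(\mu,\alpha)}V_1\otimes S^{(\mu,\beta)}V_2,
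\end{equation}
with $M_{(d)}$ in degree $d+|\lambda|-c$. Let $K_P$ and $C_P$ be the cokernels of the generic maps $V_2\otimes P\to V_1^\vee\otimes P$ and $V_1\otimes P\to V_2^\vee\otimes P$.

\begin{proposition}\label{prop:Mlambda}
We have $M_\lambda\cong S^{\bar\lambda}K_P\otimes S^{\lambda^t}C_P$. Its minimal resolution is the subcomplex of the Koszul complex $\wedge^\bullet(V_1\otimes V_2)\otimes M_{(0)}\otimes P$ generated by the spaces
\begin{equation}\label{eq:koszul}
\ker\big(\wedge^u(V_1\otimes V_2)\otimes M_{(0)}\longrightarrow\wedge^{u-1}(V_1\otimes V_2)\otimes M_{(1)}\big).
\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:generic} the resolution of $M_\lambda$ is linear. Hence $\Tor_u^P(M_\lambda,\CC)$, computed as Koszul homology, is the space \eqref{eq:koszul}. Lifting $M_\lambda\to M_\lambda/\fm M_\lambda=M_{(0)}$ to the minimal resolutions gives the second assertion.

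Restriction to $Y^\circ$ defines a non-zero equivariant map $\psi:S^{\bar\lambda}K_P\otimes S^{\lambda^t}C_P\to M_\lambda$. Both modules are generated by the irreducible representation $M_{(0)}=S^{\bar\lambda}V_1^\vee\otimes S^{\lambda^t}V_2^\vee$, so $\psi$ is surjective. It remains to compare dimensions.

Put $k_1=|\bar\lambda|$ and $k_2=|\lambda|$. We have $P_d=(V_1^{\otimes d}\otimes V_2^{\otimes d})_{\fS_d}$, and the relations of $K_P$ and $C_P$ are given by inserting $\mathrm{id}_{V_1}$ and $\mathrm{id}_{V_2}$. So the part of $K_P^{\otimes k_1}\otimes C_P^{\otimes k_2}$ lying $d$ degrees above the generators is $(V_1^{[d,k_1]}\otimes V_2^{[d,k_2]})_{\fS_d}$. By Remark~\ref{rem:traceless}, the corresponding part of $S^{\bar\lambda}K_P\otimes S^{\lambda^t}C_P$ is
\[
\bigoplus_{|\mu|=d}S^{(\mu,0,\dots,0,\bar\lambda^\vee)}V_1\otimes S^{(\mu,0,\dots,0,(\lambda^t)^\vee)}V_2,
\]
summed over the partitions $\mu$ for which both weights exist. If $\lambda_1<b$ then $\bar\lambda$ has $a$ non-zero parts, and otherwise $\lambda^t$ has $b$ non-zero parts. So the condition is that $\mu$ has at most $r$ parts. The sum is therefore $M_{(d)}$, and $\psi$ is an isomorphism.
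\end{proof}

\begin{remark}
The decomposition of the terms into Schur functors follows from \eqref{eq:Mlambda}. By linearity, the class of \eqref{eq:koszul} in the representation ring of $G$ is $\sum_{d=0}^u(-1)^d[\wedge^{u-d}(V_1\otimes V_2)\otimes M_{(d)}]$.
\end{remark}

\section{From determinantal varieties to degeneracy loci}\label{sec:loci}

We now transfer Theorem~\ref{thm:generic} to degeneracy loci, in both directions. We then turn to the applications.

\subsection{The relative resolutions}

Let $X$ be Cohen--Macaulay and let $D_r(s)$ have pure codimension $c$. Let $M=M(\alpha,\gamma,\beta)$ for an admissible triple, and let $\bF$ be its equivariant minimal resolution. Local trivialisations of $E$ and $F$ turn $s$ into maps from open subsets of $X$ to $\Spec P$. By equivariance, the pull-backs of $M$ and $\bF$ glue to a sheaf $\cM(s)$ on $D_r(s)$ and a complex of vector bundles on $X$. The terms of this complex are obtained by substituting $E$ for $V_1$ and $F^\vee$ for $V_2$.

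By Theorem~\ref{thm:perf} this complex, of length $c$, resolves $\cM(s)$. By the Auslander--Buchsbaum formula, $\cM(s)$ is MCM on $D_r(s)$. The kernel, image and cokernel of a morphism of constant rank commute with base change, so $\cM(s)|_{D^\circ}=\cT(\alpha,\gamma,\beta)$.

\begin{proof}[Proof of Theorem A$\,i)$ and Theorem B]
For a determinantal locus, the entries of $s$ define a ring map $P\to R$. It sends $\fm$ into the irrelevant ideal $\fn$ of $R$. The degrees of the summands of $E$ and $F$ define a one-parameter subgroup $\chi$ of $G$, whose weights make $M_R:=M\otimes_PR$ a graded module with sheaf $\cM(s)$. By Theorem~\ref{thm:perf}, $\bF\otimes R$ is its minimal resolution. So $M_R$ is MCM over $R/I$, and $\cM(s)$ is aCM.

Twisting $E$ and $F$ by the same line bundle only twists $\cM(s)$. If $E=\cO(-1)^n$ and $F=\cO^m$, then $\chi$ is the grading of Section~\ref{sec:generic}. So for a tight triple $\cM(s)(\indeg M)$ is Ulrich.

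Finally, cokernels, tensor products and Schur functors commute with base change. Theorem B thus follows from Proposition~\ref{prop:Mlambda}, since $M_{(1)}$ is the Cartan component of $V_1\otimes V_2\otimes M_{(0)}$ and $\indeg M_\lambda=|\lambda|-c$.
\end{proof}

\subsection{The converse}

Let $J\subset R/I$ be the ideal of the minors of size $r$, which has height $\delta(s)$. Put $U=\Spec(R/I)\smallsetminus V(J)$. We deform $s$ to the generic matrix one entry at a time, and lift the Cohen--Macaulay property by a Lefschetz argument in the style of \cite{SGA2}.

\begin{proof}[Proof of Theorem A$\,ii)$]
Number the entries of $s$ from $1$ to $mn$. For $0\leq k\leq mn$, let $s_k$ be the matrix over $R[y_1,\dots,y_k]$ obtained by adding $y_i$ to the $i$-th entry, for each $i\leq k$. Let $O_k$ be the local ring of $D_r(s_k)$ at the origin. Let $U_k\subset\Spec O_k$ be the complement of $D_{r-1}(s_k)$, and let $\cT_k$ be the tautological bundle of our triple on $U_k$.

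We have $O_k/y_kO_k=O_{k-1}$, and $D_r(s_k)$ has codimension at most $c$ at each of its points. By induction $\dim O_k=l+1+k-c$. Hence $O_k$ is Cohen--Macaulay and $y_k$ is a non-zero divisor on it. The dimension of the complement of $U_k$ grows by at most one at each step, so its codimension is at least $\delta(s)\geq3$.

Suppose that $\cT$ extends to an aCM sheaf $\cF$. We claim that, for all $k$,
\[
H^0(U_k,\cT_k)\text{ is MCM over }O_k\qquad\text{and}\qquad H^1(U_k,\cT_k)=0 .
\]
For $k=0$ this holds because $H^0_*(\cF)$ is MCM, and so has depth at least $3$ along $J$. For $k>0$ consider the exact sequence
\[
0\longrightarrow\cT_k\xrightarrow{\ y_k\ }\cT_k\longrightarrow\cT_{k-1}\longrightarrow0 .
\]
By induction, $y_k$ acts surjectively on $H^1(U_k,\cT_k)$. This module is finitely generated by Theorem~\ref{thm:fin}, so it vanishes by Nakayama's lemma. Therefore the quotient of the finite module $H^0(U_k,\cT_k)$ by the non-zero divisor $y_k$ is $H^0(U_{k-1},\cT_{k-1})$. The claim follows.

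Taking the entries of $s_{mn}$ as new coordinates identifies $O_{mn}$ with the local ring of $Y_r\times\CC^{l+1}$ at the origin. By flat base change, $H^0(U_{mn},\cT_{mn})$ is the pull-back of $M=M(\alpha,\gamma,\beta)$. So the graded module $M$ is MCM, and the triple is admissible by Theorem~\ref{thm:generic}. Moreover $H^0_*(\cF)\cong M_R$, as both are the module of sections of $\cT$ over $U$.

Assume now that a twist of $\cF$ is Ulrich, so that $\bF\otimes R$ is linear. Then $\chi$ acts by scalars on each $\Theta_u:=\Tor_u^P(M,\CC)$. The first differential of $\bF\otimes R$ is non-zero modulo $\fn^2$. Hence some entry of $s$ is a non-zero linear form, and the linear part of the first differential of $\bF$ is a non-zero equivariant map $\Theta_1\to\Theta_0\otimes V_1\otimes V_2$. So the simple Lie algebra $\mathfrak{sl}(V_i)$ acts non-trivially, hence faithfully, on $\Theta_0\oplus\Theta_1$. This action commutes with $\chi$, so $\chi$ acts by scalars on $V_i$, for $i=1,2$. Thus $s$ is linear. After a common twist of $E$ and $F$, the subgroup $\chi$ is the standard grading. So $\bF$ is linear and the triple is tight.
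\end{proof}

\begin{remark}\label{rem:normal}
Let $a,b\geq3$ and $\delta(s)\geq3$, and let $\cN=(\ker s)^\vee\otimes\coker s$ be the normal bundle of $D^\circ$. Then no bundle $\wedge^3\cN\otimes(\det\im s)^k\otimes\cO(t)$ extends to an aCM sheaf. Indeed, its direct summands would then extend as well. For the summand coming from $\Sym^3(\ker s)^\vee\otimes\wedge^3\coker s$, the integer $-a-2$ is a gap of $A$ and $\min B=-b-1$. So admissibility forces $k\leq b-a-1$. Symmetrically, the summand coming from $\wedge^3(\ker s)^\vee\otimes\Sym^3\coker s$ forces $k\geq b-a+1$.
\end{remark}

\subsection{Applications: the conjecture of Kleppe and Mir\'o-Roig}

In this subsection $a=1$, so that $b=c$. By Proposition~\ref{prop:Mlambda}, we have $W_j=M_R$ with $M=M_\lambda$ for $\lambda=(j)$.

\begin{proof}[Proof of Theorem C$\,i)$ and $ii)$]
We have seen that $W_j$ is MCM, with a linear resolution if $s$ is linear. View $E$ and $F$ as graded free $R$-modules. By \cite[Theorem A2.10]{Ei}, $\Sym^jK$ has a free resolution
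\[
\cdots\longrightarrow\wedge^{n+j}F^\vee\otimes\det E\xrightarrow{\ \epsilon\ }\wedge^jF^\vee\longrightarrow\wedge^{j-1}F^\vee\otimes E^\vee\longrightarrow\cdots\longrightarrow\Sym^jE^\vee .
\]
Here $\wedge^jF^\vee$ is in position $j$, and $\epsilon$ has entries in $I$; its source is zero if $j=c$. So for every $R/I$-module $N$,
\[
\Ext^j_R(\Sym^jK,N)=\coker(\wedge^{j-1}F\otimes E\otimes N\to\wedge^jF\otimes N)=\wedge^jC\otimes N .
\]
Taking $N=\Sym^{c-j}K$ proves $i)$.

On $U$ the module $K$ is invertible, and $I/I^2$ is locally free with dual $K\otimes C$, by base change from $Y^\circ$. So the two modules in $ii)$ agree on $U$. The module $\Sym^{c-2j}K$ has depth at least $2$ along $J$, since it is MCM or the dual of a module. Hence so does any module of homomorphisms into it, and so does $W_j$. Both modules in $ii)$ are therefore equal to their sections over $U$.
\end{proof}

\begin{proof}[Proof of Theorem C$\,iii)$]
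Put $h=\min(j,c-j)$. We show that every endomorphism of $W_j$ acts on $W_j/\fn W_j$ as a scalar. By Nakayama's lemma, this excludes non-trivial idempotents. Since $\delta(s)\geq2$,
\[
\End(W_j)=R/I\oplus H^0(U,\mathcal End_0(W_j|_U)),
\]
where $\mathcal End_0$ is the traceless part. So it is enough to treat the second summand.

Let $\cW=\pi^*(\Sym^{c-j}\cR_1^\vee\otimes\wedge^j\cR_2^\vee)$, a bundle on $Z$. By Pieri's rule,
\[
\cV:=\mathcal End_0(\cW)=\bigoplus_{i=1}^h\pi^*S^{(1^i,0^{c-2i},(-1)^i)}\cR_2 .
\]
Twisting by $h\Delta$ amounts to using the module $N=\det^{-h}P'$ in Lemma~\ref{lem:bott}. It is the sum of the $[T,T]$ with $T\subset[-h,\infty)$. Its only local cohomology module is $H^{r^2}_{\fm'}(N)$, the sum of the $[T,T]$ with $T\subset(-\infty,-h-1]$. For $\cW$ we have $A\cup B=[-c-1,-1]$, whence
\begin{equation}\label{eq:twist}
R\Gamma(Z,\cW)=R\Gamma(Z,\cW(h\Delta))=M .
\end{equation}

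Let $\bG$ be the minimal complex of graded free $P$-modules representing $R\Gamma(Z,\cV(h\Delta))$, indexed homologically. For the $i$-th summand of $\cV$ the two sets are
\[
A_i=\{-1\},\qquad B_i=[-c-1,0]\smallsetminus\{-i,\,i-c-1\},
\]
and $i-c-1<-h\leq-i$. We deduce two properties of $\bG$.

(1) \emph{$\bG_0$ is generated in positive degrees.} A surviving $T\subset[-h,\infty)$ lies in $\{-i\}\cup[1,\infty)$. If $-i\notin T$, it contributes to $H^0$ in degree at least $r$. If $-i\in T$, it contributes to $H^{i+1}$ in degree $\sum_{t\in T}t-\binom r2\geq-i$. Thus $H^e:=H^e(Z,\cV(h\Delta))$ lives in degrees at least $1-e$, and $\Tor^P_e(H^e,\CC)$ lives in positive degrees. The space $\bG_0\otimes\CC$ is filtered by subquotients of these Tor groups.

(2) \emph{$\bG_u=0$ for $u>c+h$.} A surviving $T\subset(-\infty,-h-1]$ lies in $\{i-c-1\}\cup(-\infty,-c-2]$, so its length is at least $r+rc-i$. By Lemma~\ref{lem:bott}$\,ii)$, $H^e_\fm(\bG)=0$ for $e<\dim Y_r-h$. By local duality, $\Hom_P(\bG,P)$ has no cohomology in degrees above $c+h$. The claim follows by minimality.

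Off $Y_{r-1}$, the complex $\bG$ is quasi-isomorphic to the bundle $\cV|_{Y^\circ}$. By Theorem~\ref{thm:perf}, $\bG\otimes R$ is then quasi-isomorphic to $\mathcal End_0(W_j|_U)$ off $V(J)$. The set $V(J)$ has codimension at least $c+h+2$ in $\Spec R$. So (2) shows that the hypercohomology of $\bG\otimes R$ with supports in $V(J)$ vanishes in degrees at most $1$. Consequently every traceless endomorphism $\theta$ of $W_j$ is represented by a cycle $g\in\bG_0\otimes R$.

By \eqref{eq:twist}, the evaluation map $\cV(h\Delta)\otimes\cW\to\cW(h\Delta)$ induces a homogeneous map of complexes $\Phi:\bG\otimes_P\bF\to\bF$. The module $\bF_0$ is generated in a single degree, so (1) gives $\Phi(\bG_0\otimes\bF_0)\subset\fm\bF_0$. The chain map $(\Phi\otimes R)(g\otimes-)$ therefore induces an endomorphism of $W_j$ with image in $\fn W_j$. It agrees with $\theta$ on $U$, and hence equals $\theta$.
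\end{proof}

\subsection{Applications: stability}

Ulrich sheaves are always $\mu$-semistable. For the sheaves $\cW_\lambda$, stability can be detected at a single point of $D_{r-1}(s)$.

\begin{proposition}\label{prop:stable}
Let $s$ be linear and let $D$ be an integral determinantal locus. Assume that there is a point $x$ where $s$ has rank $r-1$ and the derivative $T_x\PP^l\to\Hom(\ker s(x),\coker s(x))$ is surjective. Then all the sheaves $\cW_\lambda$ are $\mu$-stable. This applies to a general $s$ as soon as $l\geq(a+1)(b+1)$.
\end{proposition}

\begin{proof}
Let $\cF$ be the Ulrich twist of $\cW_\lambda$. Suppose that $\cF\to\cF''$ is a non-zero torsion-free quotient of smaller rank with $\mu(\cF'')\leq\mu(\cF)$. For a finite linear projection $f:D\to\PP^{l-c}$, the sheaf $f_*\cF$ is trivial \cite[Proposition 2.1]{ESW}. So $f_*\cF''$ is torsion-free and globally generated with $c_1\leq0$, hence trivial. Thus $\cF''_x$ is MCM, and so is the kernel of $\cF_x\to\cF''_x$.

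Near $x$ we have $s\cong\mathrm{id}_{r-1}\oplus s'$, and by hypothesis the entries of $s'$ are part of a regular system of parameters. Complete at $x$ and divide by the remaining parameters, which form a regular sequence on $D$. The local ring of $D$ becomes the completion $(O,\fm_O)$ of the cone over $\PP^a\times\PP^b$. The module $\cF_x$ becomes the completion of $M'$, the module $M_\lambda$ for $r=1$. The module $\cF''_x$ becomes an MCM quotient $N$ of it, with $0<\rank N<\rank M'$.

Let $\fq$ be generated by a linear system of parameters of the cone. As $M'$ is Ulrich, $\fq M'=\fm M'$. Hence $\fq^kN=\fm_O^kN$ for all $k$. Since $N$ is MCM, $\gr_{\fm_O}N=\gr_\fq N$ is free over the polynomial ring on the parameters, with generators in one degree. It is therefore a graded Ulrich quotient of $M'$, of the same rank as $N$. Its sheaf is a proper non-zero quotient, of equal slope, of an irreducible homogeneous bundle on $\PP^a\times\PP^b$. Such bundles are $\mu$-stable \cite{Um}, a contradiction.

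Finally, let $s$ be general and $l\geq(a+1)(b+1)$. By Bertini's theorems, $D$ is integral and $s$ is transverse to all the rank strata. The locus $D_{r-1}(s)$ is non-empty of dimension $l-(a+1)(b+1)$, and we take for $x$ a general point of it.
\end{proof}

\begin{remark}
Some hypothesis is needed both here and in Theorem C$\,iii)$. On a rational normal curve of degree at least $3$ we have $\delta(s)=2$, and $\cW_{(1)}$ splits. In particular the bound in Theorem C$\,iii)$ is sharp for $j=1$. We do not decide stability for general matrices with $l<(a+1)(b+1)$; for codimension two see \cite[\S5]{KMR}.
\end{remark}

\end{document}
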